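\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\GCD{\operatorname{GCD}}
\def\ch{\operatorname{ch}}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}

\title[Symbolic Rees algebras of monomial curves]{Non-Noetherian symbolic Rees algebras of monomial curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 4$, a numerical semigroup of embedding dimension $n$ is constructed whose defining ideal has a non-Noetherian symbolic Rees algebra over every field, finite fields included.
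\end{abstract}

\maketitle

\section{Introduction}

R. C. Cowsik \cite{Co} asked whether the symbolic Rees algebra of a prime ideal in a polynomial ring is always Noetherian. P. Roberts \cite{R} gave the first counterexample, and monomial curves later became the main testing ground. Starting from the determinantal equations of J. Herzog \cite{H}, S. Goto, K. Nishida, and K.-i. Watanabe \cite{GNW} found counterexamples among space monomial curves. Examples with more variables were given in \cite{GK, He}. All of these monomial examples were obtained in characteristic zero, and the algebras of \cite{GNW} are in fact Noetherian in every positive characteristic (see also \cite{Cu}). Goto and Watanabe conjectured that in positive characteristic the symbolic Rees algebra of a space monomial curve is always Noetherian (see \cite[Conjecture 1.3]{ST}).

Counterexamples of other kinds are known in positive characteristic. A. Sannai and H. Tanaka \cite{ST} constructed homogeneous primes of dimension two, in six variables over an algebraically closed field and in twelve variables over any field. K. Kurano \cite{Ku} found a binomial ideal of height two in three variables, but that ideal is not prime. To our knowledge, no monomial curve of any embedding dimension has been shown to be a counterexample in positive characteristic.

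This article provides such curves. Let $H=\left<a_1,\ldots,a_n\right>$ be a numerical semigroup and $k$ a field. We grade $S=k[x_1,\ldots,x_n]$ by $\deg x_i=a_i$ and denote by $I$ the kernel of the map $S\to k[H]$, $x_i\mapsto t^{a_i}$. We put $I^{(r)}=I^rS_I\cap S$ and
$$\Rs(I)=\bigoplus_{r\ge 0}I^{(r)}T^r\subseteq S[T].$$

\begin{prob}\label{prob}
Suppose that $\ch k>0$. Is $\Rs(I)$ Noetherian for every numerical semigroup $H$?
\end{prob}

The answer is negative. We determine exactly when $\Rs(I)$ is Noetherian for a family of $4$-generated semigroups. For $n=4$ we write $x,y,z,w$ for the variables.

\begin{thm}\label{main}
Let $m\ge 3$ and $a,b>0$ be integers such that
$$\GCD(a,b)=\GCD(a,m)=1,\qquad a\equiv b \pmod m,\qquad m(ma+b)<ab.$$
Let $H=\left<m^2a,\ m^2b,\ ma+b,\ ab\right>$ and $g=z^{m^2}-x^my\in I$. Then $H$ has embedding dimension $4$, and the following conditions are equivalent.
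\begin{enumerate}[{\rm (1)}]
\item $\Rs(I)$ is a Noetherian ring.
\item For some $r>0$, the ideal $I^{(r)}$ contains homogeneous elements $f_1,f_2$ of degree $rmab$ such that $g,f_1,f_2$ is a regular sequence.
\item $\ch k=p>0$ and $m$ is a power of $p$.
\end{enumerate}
Under condition {\rm (2)}, $I^{(rj)}$ is the integral closure of $(g^r,f_1,f_2)^j$ for all $j>0$.
\end{thm}

Condition (3) fails over every field when $m=6$, and this leads to the following.

\begin{cor}\label{cor}
For every $n\ge 4$ there is a numerical semigroup of embedding dimension $n$ such that $\Rs(I)$ is not Noetherian over any field $k$.
\end{cor}

For $n\le 2$ the ideal $I$ is principal. Problem \ref{prob} is therefore settled in every embedding dimension except $n=3$. That case is the conjecture of Goto and Watanabe, which we do not decide.

Part of our argument resembles the work of Goto, Kien, Matsuoka, and Truong \cite{GKMT} on determinantal defining ideals. They read binomials off the relations among the generators of $H$, obtain a perfect ideal $J\subseteq I$ with a known graded resolution, and deduce $J=I$ from an agreement of degrees. We make the same kind of comparison for the symbolic powers of $I$. The Koszul complex replaces the Eagon--Northcott complex, multiplicities replace canonical modules, and integral dependence replaces equality. The agreement of degrees is identity \eqref{key} below. No theorem of \cite{GKMT} enters the proofs.

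Several ideas have earlier sources. The implication (2) $\Rightarrow$ (1) is a case of the criterion of C. Huneke \cite{Hu} and M. Morales \cite{Mo}, and we include its short proof. Passing to a subvariety cut out in low degree is a device of \cite{ST}, and \cite{He} reduces questions on weighted projective spaces to surfaces. The failure of a pencil to descend along a gluing, and the lifting of sections by Frobenius, are familiar from the work of S. Keel \cite{Ke}. What is new here is the family of semigroups and the counting argument of Section \ref{sec3}, which works over finite fields.

Sections \ref{sec2}, \ref{sec3}, and \ref{sec4} are preparatory. In Section \ref{sec2} we compare $I$ with a complete intersection in a finite extension of $S/(g)$. In Section \ref{sec3} we show that few forms in the two equations of this complete intersection belong to $S/(g)$. Section \ref{sec4} introduces a filtration of $S$ and recalls two facts on integral closures. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec5}, and Section \ref{sec6} contains examples.

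\section{Binomial relations and symbolic powers}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we keep the notation of Theorem \ref{main}. Thus
$$\deg x=m^2a,\qquad \deg y=m^2b,\qquad \deg z=ma+b,\qquad \deg w=ab.$$
The integers $m,a,b$ are pairwise coprime, so these four degrees have no common factor. We set
$$\delta=mab,\qquad \theta=\delta-\deg g=m\bigl(ab-m(ma+b)\bigr)>0.$$
The degrees satisfy
\begin{equation}\label{key}
\delta^2\cdot\deg g=\deg x\cdot\deg y\cdot\deg z\cdot\deg w.
\end{equation}

Let $B=k[u,v,w]$ be the polynomial ring with $\deg u=ma$, $\deg v=b$, and $\deg w=ab$. We define a graded homomorphism $\pi:S\to B$ by
$$\pi(x)=u^m,\qquad \pi(y)=v^{m^2},\qquad \pi(z)=uv,\qquad \pi(w)=w.$$
The ring $B$ is module-finite over $A=\pi(S)$, so the kernel of $\pi$ is a prime of height one. It contains the irreducible polynomial $g$, whence $A\cong S/(g)$. We consider the binomials
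$$F_1=w^m-v^{ma},\qquad F_2=u^b-v^{(m-1)a}w,$$
both of degree $\delta$, and put $Q=(F_1,F_2)B$.

\begin{lem}\label{sop}
Together with any one of $u,v,w$, the elements $F_1,F_2$ form a homogeneous system of parameters of $B$. For all $r>0$, the ring $B/Q^r$ is Cohen--Macaulay of dimension one, and $uvw$ is a nonzerodivisor on it.
\end{lem}

\begin{proof}
A prime ideal containing $F_1$ contains both or neither of $v,w$. If it also contains $F_2$, then it contains $u$ exactly when it contains $vw$. This proves the first assertion. Hence $F_1,F_2$ is a regular sequence, and $Q^i/Q^{i+1}$ is a direct sum of copies of $(B/Q)(-\delta i)$. The second assertion follows.
\end{proof}

Let $S'=S[(xyzw)^{-1}]$ and $B'=B[(uvw)^{-1}]$, and extend $\pi$ to a map $S'\to B'$. The rings $S'$ and $S'/IS'\cong k[t,t^{-1}]$ are regular, so the powers of $IS'$ are primary. Hence
\begin{equation}\label{symb}
I^{(r)}=I^rS'\cap S.
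\end{equation}
We give $u^iv^jw^l$ the \emph{weight} $i-j\in\mathbb{Z}/m\mathbb{Z}$. Then $A'=\pi(S')$ is the part of $B'$ of weight zero. Since $a\equiv b \pmod m$, both $F_1$ and $F_2$ are homogeneous for the weight.

\begin{lem}\label{torus}
For all $r>0$, the inverse image of $Q^rB'$ in $S'$ is $I^rS'+gS'$.
\end{lem}

\begin{proof}
Let $X=w^mv^{-ma}$ and $Y=u^bv^{-(m-1)a}w^{-1}$. They are Laurent monomials of degree zero and weight zero, and we claim that they generate the group of all such monomials. Let $\mu=u^iv^jw^l$ be one of them, so that $mai+bj+abl=0$. Then $i=bi'$ and $j=aj'$ for some integers $i',j'$. We have $i'\equiv j'\pmod m$, because $a\equiv b$ is a unit modulo $m$. Therefore $\mu Y^{-i'}$ is a monomial of degree zero in $v^{\pm ma}$ and $w^{\pm1}$, and hence a power of $X$. This proves the claim.

The ideal $IS'$ is generated by the elements $\mu-1$, where $\mu$ runs through the Laurent monomials of $S'$ of degree zero. Hence $\pi(IS')=(X-1,Y-1)A'$. On the other hand, $QB'=(X-1,Y-1)B'$. Taking the parts of weight zero, we get $Q^rB'\cap A'=\pi(I^rS')$.
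\end{proof}

For $r\ge0$, let $V_r$ be the space of those elements of $A$ which are forms of degree $r$ in $F_1,F_2$ with coefficients in $k$. We have $V_0=k$ and $V_rV_s\subseteq V_{r+s}$.

\begin{prop}\label{slope}
Let $f\in I^{(r)}$ be homogeneous and not divisible by $g$. Then $\deg f\ge\delta r$. If equality holds, then $\pi(f)\in V_r$.
\end{prop}

\begin{proof}
By \eqref{symb} and Lemmas \ref{torus} and \ref{sop}, we have $0\ne\pi(f)\in Q^rB'\cap B=Q^r$. The ideal $Q^r$ is generated by the monomials of degree $r$ in $F_1,F_2$, and these have degree $\delta r$.
\end{proof}

All four variables have degree less than $\delta$, and no multiple of $g$ has a linear term. By Proposition \ref{slope}, no homogeneous element of $I$ has a linear term. Thus $H$ has embedding dimension $4$.

The next result will be used only for the implication (3) $\Rightarrow$ (2).

\begin{prop}\label{interp}
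Set $C=\delta+m\deg x$. Let $r>0$, and let $h\in S'$ be homogeneous of degree $d\ge\delta r+C$. Then $h-h'\in I^rS'+gS'$ for some $h'\in S_d$.
\end{prop}

\begin{proof}
By Lemma \ref{sop} we have $B'/Q^rB'=(B/Q^r)_v$. Hence the cokernel of $B/Q^r\to B'/Q^rB'$ is the local cohomology module $\mathrm{H}^1_{B_+}(B/Q^r)$. The $a$-invariant of $B/Q$ is $2\delta-(ma+b+ab)<2\delta$, and $B/Q^r$ is filtered by the modules $(B/Q)(-\delta i)$ with $0\le i<r$. So the cokernel vanishes in all degrees $\ge\delta(r+1)$.

Consequently $\pi(h/x^m)\equiv\beta \pmod{Q^rB'}$ for some $\beta\in B$ of degree $d-m\deg x$. Since $Q$ is homogeneous for the weight, we may take $\beta$ of weight zero. Then
$$\beta\in k[u^m,v^m,uv,w]=\sum_{i=0}^{m-1}Av^{mi}.$$
As $\pi(x^m)v^{mi}=\pi(x^{m-i}z^{mi})$, we can write $\pi(x^m)\beta=\pi(h')$ with $h'\in S_d$. Now apply Lemma \ref{torus}.
\end{proof}

\section{Forms which descend to the hypersurface}\label{sec3}

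The surface $\operatorname{Proj}A$ is not normal along $x=z=0$. Its normalization carries the pencil spanned by $F_1^m$ and $F_2^m$, and the following proposition shows that this pencil does not descend.

\begin{prop}\label{count}
Suppose that $\ch k=0$, or that $\ch k=p>0$ and $m$ is not a power of $p$. Then $\dim_kV_r\le1$ for all $r\ge0$.
\end{prop}

\begin{proof}
The spaces $V_r$ commute with field extensions, so we may assume that $k$ is algebraically closed. Suppose that $\dim_kV_r\ge2$. Because $B$ is a domain, we also have $\dim_kV_{mr}\ge2$. We may therefore assume that $r=mq$ for an integer $q$.

Let $f=\sum_{i=0}^r\gamma_iF_1^{r-i}F_2^i\in V_r$, where $\gamma_i\in k$. Setting $u=0$ and $v=1$, we obtain the polynomial
$$\psi_f=\sum_{i=0}^r\gamma_i(w^m-1)^{r-i}(-w)^i.$$
The polynomials $(w^m-1)^{r-i}w^i$ are linearly independent, so $f\mapsto\psi_f$ is injective. The substitution $u=0$ maps $A$ onto $k[v^{m^2},w]$. If $w^j$ occurs in $\psi_f$, then it comes from the monomial $v^{a(mr-j)}w^j$, so that $m^2$ divides $a(mr-j)$. Hence $m^2$ divides $j$, that is, $\psi_f\in k[w^{m^2}]$.

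The $i$-th summand of $\psi_f$ lies in $w^ik[w^m]$. It follows that $\gamma_i=0$ unless $m$ divides $i$. Put $s=w^m$. We have shown that $\psi_f$, viewed as a polynomial in $s$, belongs to $k[s^m]$ and is a form of degree $q$ in $(s-1)^m$ and $s$.

Since $\dim_kV_r\ge2$, we can choose $f\ne0$ so that $\psi=\psi_f$ vanishes at $s=1$. Factoring the binary form, we write
$$\psi=\gamma\, s^{n_\infty}\prod_{c\in k}P_c^{\,n_c},\qquad P_c=(s-1)^m-cs,$$
where $\gamma\in k^\times$ and $n_0>0$. The zero sets of the $P_c$ are pairwise disjoint subsets of $k^\times$. The order of $\psi$ at $s=1$ is $mn_0$, and we consider the finite set
$$Z=\{\sigma\in k^\times\mid \psi\text{ has order exactly } mn_0\text{ at }\sigma\}.$$
Let $m'$ be the number of $m$-th roots of unity in $k$. Then $m'$ divides $m$, and $m'>1$ by hypothesis. Since $\psi\in k[s^m]$, these roots of unity act on $Z$ by multiplication, and the action is free. Hence
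\begin{equation}\label{divides}
\sharp Z\equiv0\pmod{m'}.
\end{equation}

We now count $Z$ one factor at a time. The factor $P_0$ contributes the single point $1$. A polynomial $P_c$ with $m$ simple roots contributes $0$ or $m$ points. If $c\ne0$ and $\sigma$ is a multiple root of $P_c$, then $\sigma\ne1$ and
$$m(\sigma-1)^{m-1}=c=(\sigma-1)^m/\sigma.$$
This forces $m\ne0$ in $k$ and $(m-1)\sigma=-1$.

Suppose that $m(m-1)=0$ in $k$. Then every $P_c$ with $c\ne0$ has simple roots. Thus $\sharp Z\equiv1\pmod m$, which contradicts \eqref{divides}.

Suppose that $m(m-1)\ne0$ in $k$, so that $m'=m$. The only possible multiple root is $\sigma_0=-1/(m-1)$. It is a root of exactly one $P_{c_0}$, and $c_0\neq0$. It is a double root, because $P_{c_0}''(\sigma_0)=m(m-1)(\sigma_0-1)^{m-2}\ne0$. So $\psi$ has order $2n_{c_0}$ at $\sigma_0$ and order $n_{c_0}$ at the other $m-2$ roots of $P_{c_0}$. At most one of these two orders equals the positive integer $mn_0$. Therefore $P_{c_0}$ contributes $0$, $1$, or $m-2$ points, and
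$$\sharp Z\equiv1,\ 2,\ \text{or}\ m-1\pmod m.$$
Since $m\ge3$, this again contradicts \eqref{divides}.
\end{proof}

\section{A filtration on the polynomial ring}\label{sec4}

The binomial $g$ lies in $I$ but has degree less than $\delta$. We correct for this by a filtration in which $g$ has order $\delta$. For $d\ge0$ let
$$\fka_d=\sum_{j\ge0}g^jS_{\ge d-\delta j}.$$
These are graded ideals with $\fka_d\fka_{d'}\subseteq\fka_{d+d'}$, and $\fka_d$ is $S_+$-primary for $d>0$. We set $G=\bigoplus_{d\ge0}\fka_d/\fka_{d+1}$.

Write a nonzero homogeneous element of $S$ as $f=g^jf'$, with $f'$ not divisible by $g$, and put
$$\nu(f)=\deg f'+\delta j=\deg f+\theta j.$$
Since $\theta>0$, we have $f\in\fka_d$ if and only if $\nu(f)\ge d$, and $j$ is determined by $\deg f$ and $\nu(f)$. Sending the class of $f$ in $G_{\nu(f)}$ to $\pi(f')U^j$ therefore gives an isomorphism of graded algebras
$$G\cong A[U],\qquad \deg U=\delta,$$
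where $U$ is an indeterminate. We identify the two algebras. In particular $\dim G=4$.

\begin{prop}\label{filt}
The following assertions hold.
\begin{enumerate}[{\rm (1)}]
\item $\ell_S(S/\fka_d)=d^4/(24\delta^3)+O(d^3)$.
\item $I^{(r)}\subseteq\fka_{\delta r}$ for all $r\ge0$, and the image of $I^{(r)}$ in $G_{\delta r}$ is contained in
$$L_r=\bigoplus_{j=0}^rV_{r-j}U^j.$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) The Hilbert series of $G$ is
$$\frac{1-\lambda^{\deg g}}{(1-\lambda^{\deg x})(1-\lambda^{\deg y})(1-\lambda^{\deg z})(1-\lambda^{\deg w})(1-\lambda^\delta)}.$$
Its poles are roots of unity and have order at most $4$. By \eqref{key}, its leading term at $\lambda=1$ is $\delta^{-3}(1-\lambda)^{-4}$. The assertion follows, since $\ell_S(S/\fka_d)=\sum_{i<d}\dim_kG_i$.

(2) The ideal $I^{(r)}$ is graded, so it suffices to consider a nonzero homogeneous element $f=g^jf'$ of $I^{(r)}$, written as above. If $j>r$, then $\nu(f)>\delta r$. Suppose that $j\le r$. We have $g\notin I^{(2)}$, because $\partial g/\partial y=-x^m\notin I$. The order function of the regular local ring $S_I$ is a valuation, so $f'\in I^{(r-j)}$. By Proposition \ref{slope} we get $\nu(f)\ge\delta r$, and $\pi(f')\in V_{r-j}$ if equality holds.
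\end{proof}

For a finitely generated graded $S$-module $M$ of dimension at most one, we set
$$\rmd(M)=\lim_{\lambda\to1}(1-\lambda)\sum_i(\dim_kM_i)\lambda^i.$$
This number is additive on exact sequences, and it is positive exactly when $\dim M=1$. Hence
\begin{equation}\label{assoc}
\rmd(M)=\sum_{\dim S/\fkp=1}\ell_{S_\fkp}(M_\fkp)\,\rmd(S/\fkp),
\end{equation}
where $\fkp$ runs through the graded primes of dimension one. We have $\rmd(S/I)=1$. Therefore, if $h\in S_+\setminus I$ is homogeneous, and so a nonzerodivisor on $S/I^{(r)}$, then
\begin{equation}\label{length}
\ell_S\bigl(S/(I^{(r)}+(h))\bigr)=\deg h\cdot\rmd(S/I^{(r)})=\deg h\cdot\binom{r+2}{3}.
\end{equation}

We write $\rme(-)$ for the Hilbert--Samuel multiplicity and $\overline{J}$ for the integral closure of an ideal $J$. Two classical theorems will be needed, for regular rings only.

\begin{thm}[{\cite[Theorems 11.3.1 and 5.4.1]{SH}}]\label{classical}
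Let $R$ be a regular ring.
\begin{enumerate}[{\rm (1)}]
\item {\rm (Rees)} Suppose that $R$ is local and that $\fkc\subseteq\fka$ are ideals primary to the maximal ideal. If $\rme(\fkc)=\rme(\fka)$, then $\fkc$ is a reduction of $\fka$.
\item {\rm (Ratliff)} If $J$ is an ideal of height $c$ generated by $c$ elements, then $\overline{J^j}$ has no embedded primes for any $j>0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sec5}

The embedding dimension of $H$ was computed after Proposition \ref{slope}. We now prove the equivalence of the three conditions.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
(1) $\Rightarrow$ (3) Since $\Rs(I)$ is Noetherian, there is an integer $N>0$ such that $I^{(Nj)}=(I^{(N)})^j$ for all $j>0$ (see \cite[Proposition 3.1]{GS}). Replacing $N$ by a multiple, we may assume that $N$ is divisible by the degrees of $x,y,z,w$. Let $h$ be the power of $x$ of degree $\delta N$, and put
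$$\fkc=I^{(N)}+(h),\qquad \fka=\fka_{\delta N}.$$
Both ideals are $S_+$-primary, and $\fkc\subseteq\fka$ by Proposition \ref{filt} (2).

We compare their multiplicities. For $0\le i<j$, the module
$$(\fkc^j+(h^i))/(\fkc^j+(h^{i+1}))$$
is cyclic and is killed by $(I^{(N)})^{j-i}+(h)=I^{(N(j-i))}+(h)$. As $h^j\in\fkc^j$, formula \eqref{length} gives
$$\ell_S(S/\fkc^j)\le\delta N\sum_{i=1}^j\binom{Ni+2}{3}=\frac{\delta N^4}{24}j^4+O(j^3).$$
On the other hand, $\fka^j\subseteq\fka_{\delta Nj}$. By Proposition \ref{filt} (1),
$$\ell_S(S/\fka^j)\ge\ell_S(S/\fka_{\delta Nj})=\frac{\delta N^4}{24}j^4+O(j^3).$$
Hence $\delta N^4\ge\rme(\fkc)\ge\rme(\fka)\ge\delta N^4$. We apply Theorem \ref{classical} (1) to the localization of $S$ at $S_+$ and get $\fka^{j+1}=\fkc\,\fka^j$ for all $j\gg0$.

The image of $\fka$ in $G_{\delta N}$ is the whole space $W=G_{\delta N}$. Let $W_0\subseteq W$ be the image of $\fkc$. Then $W^{j+1}=W_0W^j$ for all $j\gg0$, so $k[W]$ is module-finite over $k[W_0]$. By the choice of $N$, the space $W$ contains a power of each of the five generators of $G=A[U]$. Therefore $G$ is module-finite over $k[W_0]$, and
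$$\dim k[W_0]=4.$$

Assume now that condition (3) fails. Then $\dim_kL_r\le r+1$ for all $r$, by Proposition \ref{count}. Proposition \ref{filt} (2) shows that $W_0\subseteq L_N+k\,\pi(h)$. Since $L_rL_s\subseteq L_{r+s}$, we get $W_0^j\subseteq\sum_{i=0}^jL_{Ni}\,\pi(h)^{j-i}$. Hence
$$\dim_kW_0^j\le\sum_{i=0}^j(Ni+1)=O(j^2).$$
Thus $\dim k[W_0]\le3$, which is a contradiction.

\medskip
(3) $\Rightarrow$ (2) Because $m$ is a power of $p$, we have $F_i^{m^2}=\pi(h_i)$ for $i=1,2$, where
$$h_1=w^{m^3}-y^{ma},\qquad h_2=x^{mb}-y^{(m-1)a}w^{m^2}.$$
Lemma \ref{torus} shows that $h_i\in I^{m^2}S'+gS'$. Let $q$ be a power of $p$ with $q\ge C$, where $C$ is the constant of Proposition \ref{interp}, and set $r=m^2q$. Then
$$h_i^q\in I^rS'+g^qS',\qquad \pi(h_i^q)=F_i^r.$$

Let $q\le j<r$. Suppose that we have found $f\in S_{\delta r}$ with $\pi(f)=F_i^r$ and $f\in I^rS'+g^jS'$. Choose a homogeneous element $h\in S'$ with $f-g^jh\in I^rS'$, of degree
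$$\delta r-j\deg g=\delta(r-j)+j\theta\ge\delta(r-j)+C.$$
Proposition \ref{interp} gives $h'\in S$ of the same degree with $h-h'\in I^{r-j}S'+gS'$. Since $g\in I$, we get
$$f-g^jh'\in I^rS'+g^{j+1}S',\qquad \pi(f-g^jh')=F_i^r.$$
Starting from $f=h_i^q$ and repeating this step, we reach an element $f_i\in S_{\delta r}$ with $\pi(f_i)=F_i^r$ and $f_i\in I^rS'+g^rS'=I^rS'$. By \eqref{symb} we have $f_i\in I^{(r)}$. Since $B$ is module-finite over $A$, Lemma \ref{sop} shows that $g,f_1,f_2,x$ is a homogeneous system of parameters of $S$. In particular $g,f_1,f_2$ is a regular sequence.

\medskip
(2) $\Rightarrow$ (1) Let $J=(g^r,f_1,f_2)\subseteq I^{(r)}$. The Koszul complex resolves $S/J$, so \eqref{key} gives
$$\rmd(S/J)=\frac{r\deg g\cdot(\delta r)^2}{\deg x\cdot\deg y\cdot\deg z\cdot\deg w}=r^3.$$
The ideal $JS_I$ is a parameter ideal of $S_I$ contained in $I^rS_I$. Hence
$$\ell_{S_I}(S_I/JS_I)=\rme(JS_I)\ge\rme(I^rS_I)=r^3.$$
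Comparing with \eqref{assoc}, we see that $I$ is the only minimal prime of $J$ and that $\rme(JS_I)=\rme(I^rS_I)$.

By Theorem \ref{classical} (1), $JS_I$ is a reduction of $I^rS_I$. The powers of the maximal ideal of $S_I$ are integrally closed, so $\overline{J^j}S_I=I^{rj}S_I$ for all $j>0$. By Theorem \ref{classical} (2), the ideal $\overline{J^j}$ is $I$-primary. Therefore $\overline{J^j}=I^{(rj)}$, which is the last assertion of the theorem.

If $f\in I^{(j)}$, then $f^r\in\overline{J^j}$, so $fT^j$ is integral over the affine domain $S[JT^r]$. Thus $\Rs(I)$ lies in the integral closure of $S[JT^r]$ in a finite extension of its field of fractions. It is therefore a finitely generated $S[JT^r]$-module, and hence a Noetherian ring.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
For $n=4$, apply Theorem \ref{main} with $(m,a,b)=(6,13,67)$. Suppose that $H=\left<a_1,\ldots,a_n\right>$ has the required property. Choose a monomial $M\in S_+^2$ of odd degree $c$, and set
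$$\widetilde H=\left<2a_1,\ldots,2a_n,c\right>,\qquad \widetilde S=S[x_{n+1}],\qquad h=x_{n+1}^2-M.$$
We have $k[\widetilde H]=k[2H]\oplus k[2H]t^c$, so the defining ideal of $k[\widetilde H]$ is $\widetilde I=I\widetilde S+(h)$. It lies in the square of the graded maximal ideal, whence $\widetilde H$ has embedding dimension $n+1$.

The ring $\widetilde S$ is free of rank two over the polynomial ring $S[h]$, and $\widetilde I=P\widetilde S$ for the prime ideal $P=(I,h)S[h]$. By flatness, $\widetilde I$ is the only associated prime of $P^{(r)}\widetilde S$. Hence $\widetilde I^{(r)}=P^{(r)}\widetilde S$ for all $r$, and $\Rs(\widetilde I)$ is a free $\Rs(P)$-module. If $\Rs(\widetilde I)$ were Noetherian, then $\Rs(P)$ would be Noetherian too. But the substitution $h=0$ maps $\Rs(P)$ onto $\Rs(I)$, which is not Noetherian. The corollary follows by induction on $n$.
\end{proof}

\section{Examples}\label{sec6}

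The first example shows that every $m\ge3$ occurs in Theorem \ref{main}.

\begin{ex}\label{ex1}
Let $m\ge3$, $a=2m+1$, and $b=2m^2-m+1$. Then $a\equiv b\equiv1\pmod m$ and $ab-m(ma+b)=1$, so all the hypotheses of Theorem \ref{main} hold. Taking $m=p^2$, we obtain for each prime $p$ a monomial curve in $\mathbb{A}^4$ whose symbolic Rees algebra is Noetherian in characteristic $p$ and in no other characteristic.
\end{ex}

\begin{ex}
For $m=3$ and $m=4$, Example \ref{ex1} gives
$$\left<37,63,112,144\right>\quad\text{and}\quad\left<65,144,261,464\right>.$$
For the first semigroup, $\Rs(I)$ is Noetherian if and only if $\ch k=3$. For the second, it is Noetherian if and only if $\ch k=2$.
\end{ex}

\begin{ex}
For $m=6$ we get $H=\left<145,468,871,2412\right>$. The symbolic Rees algebra of the curve $(t^{145},t^{468},t^{871},t^{2412})$ is not Noetherian over any field.

Any three of these four weights are relatively prime. The Cox ring of the blow-up of $\mathbb{P}(145,468,871,2412)$ at a general point is therefore the extended symbolic Rees algebra $\Rs(I)[T^{-1}]$ (compare \cite{Cu, GK}). Consequently, over an algebraically closed field of any characteristic, this rational threefold of Picard number two is not a Mori dream space.
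\end{ex}

\end{document}
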